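# Global Stability of the Fröhlich-Bose-Einstein Condensate of Magnons out of Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensate of pumped magnons has been described as an attractor on the basis of a numerical study of a two-fluid model. We prove that it is a global attractor of the kinetic equation with any finite number of modes, in two regimes. For a constant source, a common lifetime, phonon scattering alone and rates monotone in the energies, the steady state attracts every initial state exponentially at every pumping rate. For arbitrary lifetimes and arbitrary phonon rates that couple each mode to the lowest one, the same holds in a window of intensities, with parametric pumping, radiative decay and magnon-magnon collisions included. The two-fluid model fitted to yttrium iron garnet is shown to be globally stable at all intensities. Unconditional stability is false, since three modes can be bistable. The Glansdorff-Prigogine excess entropy production takes both signs throughout the window.

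## I. Introduction

Magnonics uses spin waves to carry and process information, and so depends on the behavior of magnon gases driven far from equilibrium. A notable example is the accumulation of magnons at the bottom of the spectrum in microwave-pumped films of yttrium iron garnet (YIG) [1]. Fröhlich had predicted such an accumulation for pumped vibrations in a thermal bath [2].

Vannucchi, Vasconcellos and Luzzi derived a kinetic equation for the magnon case and studied its irreversible thermodynamics [3,4]. They reduced the equation to two populations and examined its stability numerically for fitted parameters. Invoking the Glansdorff-Prigogine criterion, they concluded that the steady state is always stable against homogeneous perturbations [4].

The closest work on systems with many modes falls into three groups.

1. For a Bose gas in a bath, without pumping, Buffet, de Smedt and Pulé proved convergence to equilibrium by means of Lyapunov functionals [5]. Levermore, Liu and Pego used comparison and contraction arguments for a model Kompaneets equation [6].
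2. For Fröhlich's pumped phonon model, whose rates have a special form, Duffield established stability and then global stability in the continuum limit [7].
3. For general rates, Vorberg, Ketzmerick and Eckardt developed an asymptotic theory of the steady states, in which strong pumping selects the lowest mode [8]. Ikeda and Ueda recently studied stationary condensates with uniform loss [9].

We know of no global stability theorem for general rates, or for the complete magnon equation. Section II recalls that equation. Section III proves such theorems, treats the two-fluid model, and shows where stability and its thermodynamic criterion fail.

## II. Kinetics of pumped magnons in brief

We group the modes into classes $i=0,\dots,m$, which may be single modes, pairs $\pm\mathbf q$ or energy shells. Class $i$ contains $g_i$ equally populated modes and $n_i$ magnons, and class $0$ is the lowest in energy. We write $N=\sum_i n_i$ and $X=N-n_0$. The kinetic equation of Ref. [4] takes the form

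$$\dot n_i=b_i-\gamma_in_i+I(\sigma_i+p_in_i)+\mathfrak F_i+\mathfrak R_i+\mathfrak M_i. \tag{1}$$

The first two terms, with $b_i,\gamma_i>0$, describe linear relaxation to the lattice.

The third is the source, of intensity $I$. We take $\sigma_i,p_i\ge0$, $\sigma_0=p_0=0$, $\sigma\neq0$, and $\sigma_i>0$ whenever $p_i>0$. Parallel pumping of pairs within a class gives $\sigma_i=g_ip_i/2$. Fröhlich's constant source has $p=0$.

The Fröhlich term is

$$\mathfrak F_i=\sum_{j\ne i}\left(R_{ij}n_j-R_{ji}n_i+A_{ij}n_in_j\right). \tag{2}$$

If $w_{ij}\geq0$ is the phonon-assisted rate from a mode of class $j$ to one of class $i$, then $R_{ij}=g_iw_{ij}$ and $A_{ij}=w_{ij}-w_{ji}$. We define

$$\alpha_j=A_{0j},\qquad \alpha=\min_{j\ge1}\alpha_j,\qquad C=\sum_{j\ge1}R_{j0}, \tag{3}$$

and assume throughout that $\alpha>0$. This follows from detailed balance when every class can scatter into the lowest one.

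The interaction with black-body radiation is

$$\mathfrak R_i=u_i(n)-n_i\sum_jr_{ij}n_j,\qquad r_{ij}\ge0 . \tag{4}$$

We put $\bar r=\max r_{ij}$ and $\underline r=\min r_{ii}$. Thermal pair creation $u_i$ is an affine function with coefficients in $[0,f_T\bar r]$, where $f_T$ is fixed by the photon populations.

Of the magnon-magnon term we use three properties only:

- It is a polynomial of degree at most three, with coefficients bounded in modulus by $W$.
- It conserves number, $\sum_i\mathfrak M_i=0$.
- It satisfies $\mathfrak M_i\ge0$ when $n_i=0$ and the other populations are non-negative.

Equation (1) preserves non-negativity, and $n_0>0$ for $t>0$.

We shall use the standard logarithmic-norm criterion [10]. Suppose that on a convex set a vector field $f$ satisfies, with positive weights $\pi_j$,

$$\partial_jf_j+\sum_{i\ne j}\frac{\pi_i}{\pi_j}|\partial_jf_i|\le-\Lambda\quad\text{for all }j. \tag{5}$$

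Then the distance $\sum_j\pi_j|\delta_j|$ between two solutions staying in that set decays at least as $e^{-\Lambda t}$.

## III. Stability of the non-equilibrium condensate

We call a steady state *globally stable* if it is asymptotically stable and every non-negative solution converges to it exponentially. Such a state is necessarily the only steady state.

### A. An ordering principle and stability at any pumping

We begin with Fröhlich kinetics proper: $p=0$, $\mathfrak R=\mathfrak M=0$ and $\gamma_i=\gamma$. Put $s_i=b_i+I\sigma_i$ and $N^*=\sum_is_i/\gamma$. Consider the condition

$$R_{ij}\ge R_{i0}\quad\text{and}\quad A_{ji}\le\alpha_i\qquad\text{for all distinct }i,j\ge1. \tag{6}$$

It says that the lowest class is the weakest source and the strongest sink for every other class. Its violation is measured by

$$E=\max_{j\ge1}\sum_{i\ne0,j}(R_{i0}-R_{ij})_+,\qquad \omega=\max_{i\ne j;\ i,j\ge1}\left(A_{ji}/\alpha_i-1\right)_+ .$$

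Both vanish under (6).

**Result 1.** *There is a globally stable steady state $n^*$ in each of the following cases:*

*(a) condition (6) holds, for any $m$ and any $I\ge0$;*

*(b) the rates are arbitrary and $\alpha N^*\ge(1+4\omega)(\gamma+C)+4E$.*

*Convergence occurs at every rate below $\min(\gamma,\Lambda)$, where*

$$\Lambda=\min_{j\ge1}\left(R_{0j}+\tfrac12\alpha_jn_0^*\right)-2E-2\omega(\gamma+C)>0. \tag{7}$$

To prove this, note first that $\dot N=\gamma(N^*-N)$. The simplex $N=N^*$ is therefore invariant, and Brouwer's theorem provides a steady state $n^*$. The lowest class obeys

$$\dot n_0=s_0+\sum_{j\ge1}R_{0j}n_j-\Gamma(n)\,n_0,\qquad \Gamma(n)=\gamma+C-\sum_{j\ge1}\alpha_jn_j . \tag{8}$$

Three facts follow:

- Along any solution, $\Gamma(n)\ge-\frac{d}{dt}\ln n_0$.
- For $t\ge1$, $n_0(t)$ lies between two positive constants, since $\Gamma\le\gamma+C$ and $N$ is bounded.
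- We have $\Gamma(n^*)>0$, so that $n_0^*>N^*-(\gamma+C)/\alpha$.

The last fact gives $\Lambda>0$ in case (b). In case (a), $\Lambda>0$ is immediate.

We now eliminate $n_0$ in favor of $N$. Let $J_{ij}=\partial\dot n_i/\partial n_j$ at fixed $N$, for $i,j\ge1$. Differentiating (2), and using $\sum_{i\ge1}\dot n_i=\dot N-\dot n_0$, we find

$$J_{ij}=(R_{ij}-R_{i0})+(\alpha_i-A_{ji})n_i\quad(i\ne j),\qquad \sum_{i\ge1}J_{ij}=-\Gamma(n)-R_{0j}-\alpha_jn_0 . \tag{9}$$

The negative parts of the off-diagonal entries in a column add up to at most $E+\omega\sum_i\alpha_in_i=E+\omega(\gamma+C-\Gamma)$. Hence

$$J_{jj}+\sum_{i\ne j}|J_{ij}|\le-(1+2\omega)\Gamma(n)-R_{0j}-\alpha_jn_0+2E+2\omega(\gamma+C).$$

Let $\delta=n-n^*$ and $\bar n=(n+n^*)/2$. Because the equation is quadratic, we have exactly

$$\dot\delta_i=\sum_{j\ge1}J_{ij}(\bar n)\delta_j+(R_{i0}-\alpha_i\bar n_i)(N-N^*),\qquad i\ge1 .$$

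At the midpoint, $\bar n_0\ge n_0^*/2$ and $\Gamma(\bar n)\ge-\frac12\frac{d}{dt}\ln n_0$. Each column bound is thus at most $(\frac12+\omega)\frac{d}{dt}\ln n_0-\Lambda$. The first term is a total derivative and can be absorbed in a weight. For $t\geq1$, in the sense of upper right derivatives,

$$\mathcal L=n_0^{-1/2-\omega}\sum_{j\ge1}|n_j-n_j^*|\qquad\text{satisfies}\qquad \dot{\mathcal L}\le-\Lambda\mathcal L+\mathrm{const}\cdot|N-N^*| . \tag{10}$$

Since $N-N^*$ decays as $e^{-\gamma t}$, exponential convergence follows. Near $n^*$ the inequality holds from $t=0$ with a uniform constant, which gives stability. ∎

Under (6), the off-diagonal entries in (9) are non-negative. The flow is then cooperative in the sense of Ref. [11]: two solutions with the same $N$ and ordered excited populations remain ordered.

Condition (6) holds whenever $w_{ij}$ is non-decreasing in the initial energy $\varepsilon_j$ and non-increasing in the final energy $\varepsilon_i$. This covers Fröhlich's scattering rates $w_{ij}\propto e^{\beta\varepsilon_j}$, Metropolis rates, and the Ohmic rates

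$$w_{ij}=\frac{\kappa}{V}\,\varphi(\varepsilon_j-\varepsilon_i),\qquad \varphi(x)=\frac{x}{1-e^{-\beta x}},$$

for $V=m+1$ single modes. No factorization of the rates is needed.

In the Ohmic case the attractor is a condensate uniformly in the volume. Write $\dot n_j=s_j+\sum_{k\ne j}R_{jk}n_k-\Gamma_jn_j$. Since $A_{0k}-A_{jk}=\alpha_j$ for every $k$, monotonicity of $\varphi$ gives $\Gamma_j\ge\Gamma+\alpha_jN$. Using $\Gamma(n^*)>0$,

$$N^*-n_0^*\le\left[\varphi(\varepsilon_{\max}-\varepsilon_0)+\frac{\gamma}{\kappa}\,\frac{V\max_is_i}{\sum_is_i}\right]\sum_{j\ge1}\frac1{\varepsilon_j-\varepsilon_0}. \tag{11}$$

For a bounded three-dimensional band with a quadratic minimum, and a source with bounded peak-to-mean ratio, the right side is $O(V)$. Above a density independent of $V$, the lowest mode is macroscopically occupied.

### B. The complete kinetic equation

We now keep every term in (1) and drop condition (6). Fix $m,b,\gamma_i,R,A,\sigma,p,f_T$ and a number $a>0$. Consider intensities in the window

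$$I\ge I_0,\qquad \bar rI\le a,\qquad WI\le c\,\underline r . \tag{12}$$

The window is wide when radiative decay is weak and collisions are weaker still. The case $\mathfrak R=\mathfrak M=0$ is allowed, and the window then has no upper end.

Put $y_c=\max_{j\geq1}p_j/\alpha_j$, and for $y>y_c$ define

$$\hat n_j(y)=\frac{\sigma_j+R_{j0}y}{\alpha_jy-p_j},\qquad h(y)=\sum_{j\ge1}\frac{\alpha_j\sigma_j+p_jR_{j0}}{\alpha_jy-p_j}-\gamma_0-Ir_{00}\,y . \tag{13}$$

The function $h$ decreases strictly from $+\infty$ to negative values, so it has a single zero $\hat y$.

**Result 2.** *There are $I_0,c,\Lambda_0>0$, depending only on the fixed data, such that under (12) Eq. (1) has a globally stable steady state. It attracts at rate at least $\Lambda_0$. With $\epsilon=I^{-1}+WI^2$,*

$$n_0^*=I\,[\hat y+O(\epsilon)],\qquad n_j^*=\hat n_j(\hat y)+O(\epsilon)\quad(j\ge1). \tag{14}$$

The condensate fraction is thus $1-O(1/I)$. No separation between the Fröhlich rates and the loss rates is assumed.

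In the proof, $K$ and the constants in $O(\cdot)$ depend only on the fixed data. We take $I_0$ large and $c$ small as needed, and write $y=n_0/I$. Note that (12) gives $WI^2\le ca$.

*Step 1: control of the collisions.* Summing (1), with $\gamma_*=\min_i\gamma_i$, gives

$$\dot N\le KI(1+X)-\tfrac12\gamma_*N-\frac{\underline r}{m+1}N^2 . \tag{15}$$

Solutions therefore exist for all times. If $W>0$, then $\underline r>0$ and eventually $1+N\le KI/\underline r$. So in all cases $W(1+N)\le Kc$ eventually.

The properties of $\mathfrak M$ imply $\mathfrak M_i\ge-KWn_i(1+N)^2$. Hence, from some time on,

$$\mathfrak M_i\ge-Kn_i(1+Wn_0^2+cX),\qquad \mathfrak R_i\ge-an_i(y+X/I). \tag{16}$$

*Step 2: the condensate outgrows the parametric gain.* Choose $k\ge1$ with $p_k=\alpha_ky_c$ and $\sigma_k>0$. While $y\le y_c+1$ we have $Wn_0^2\le K$, and (1) and (16) give

$$\frac{d}{dt}\ln y\ge\tfrac12\alpha X-K_1,\qquad \dot n_k\ge I\sigma_k-I\alpha_k(y-y_c)n_k-K_1(1+X)n_k \tag{17}$$

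for a constant $K_1$. Define

$$L=\frac{2(K_1+1)}{\alpha},\qquad \theta=\min\left\{1,\frac{\sigma_k}{4\alpha_kL}\right\},\qquad \xi=\frac{2(K_1+1)}{\sigma_k},\qquad \Phi=\ln y+\frac\xi I\min(n_k,L).$$

Suppose $y\le y_c+\theta$. If $n_k\ge L$, the first inequality in (17) gives $\frac{d}{dt}\ln y\ge1$. If $n_k\le L$, the two inequalities give, for large $I$,

$$\frac{d}{dt}\left(\ln y+\frac{\xi n_k}{I}\right)\ge\tfrac12\alpha X-K_1+\tfrac32(K_1+1)-\frac{\xi K_1L}{I}(1+X)\ge1 .$$

Since $\Phi\ge\ln y$, the Lipschitz function $\Phi$ grows at rate at least one whenever $\Phi\le\ln(y_c+\theta)$. It reaches that level and never falls below it. Eventually, then,

$$y\ge(y_c+\theta)e^{-\xi L/I}\ge y_-:=y_c+\theta/2 .$$

*Step 3: upper bounds.* We now have $\alpha_jn_0-Ip_j\ge\alpha_*n_0$, where $\alpha_*=\alpha(1-y_c/y_-)>0$. Sum (1) over $j\ge1$. The scattering terms contribute $-\mathfrak F_0-\mathfrak M_0$. Using (16) and $I\le n_0/y_-$,

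$$\dot X\le n_0\left[K(1+Wn_0^2)-\tfrac12\alpha_*X\right].$$

Let $N_\infty=\limsup N$. It is finite by Step 1 if $W>0$, and by this inequality and (15) if $W=0$. In both cases $\limsup X\le K(1+WN_\infty^2)$, and (15) gives

$$\tfrac12\gamma_*N_\infty+\frac{\underline r}{m+1}N_\infty^2\le KI(1+WN_\infty^2).$$

Because $WI\le c\,\underline r$, the quadratic term on the right is absorbed on the left. So $N_\infty\le KI$, and hence $\limsup X\le K$. Every solution therefore ends in a box

$$y_-\le y\le y_+,\qquad |n_j|\le K_2\quad(j\ge1),$$

that depends only on the fixed data. We enlarge $K_2$ so that $\hat n_j+1\le K_2$ on $[y_-,y_+]$.

*Step 4: contraction.* On this box, (1) reads

$$\begin{aligned}\dot n_j&=I\left[\sigma_j+R_{j0}y-(\alpha_jy-p_j)n_j+O(\epsilon)\right],\\ \dot y/y&=\sum_{j\ge1}\alpha_jn_j-C-\gamma_0-Ir_{00}y+O(\epsilon).\end{aligned} \tag{18}$$

The remainders are polynomials in $y^{\pm1}$ and the $n_j$, with coefficients $O(\epsilon)$. Their first derivatives are therefore also $O(\epsilon)$. In the variables $v=\ln y$ and $e_j=n_j-\hat n_j(y)$,

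$$\dot e_j=-I(\alpha_jy-p_j)e_j+I\,O(\epsilon),\qquad \dot v=h(y)+\sum_j\alpha_je_j+O(\epsilon), \tag{19}$$

again with first derivatives included.

On $[y_-,y_+]$ we have $\alpha_jy-p_j\ge\mu:=\alpha\theta/2$, and $yh'(y)\le-2\Lambda_0$ for some fixed $\Lambda_0>0$. By the first equation in (19), every solution ends in

$$\Omega=\{\ln y_-\le v\le\ln y_+,\ |e_j|\le K\epsilon\}.$$

This set is convex in $(v,e)$ and lies in the box.

Apply (5) on $\Omega$, with weight $1$ for $v$ and weight $B/I$ for each $e_j$, where $B=4\max_j\alpha_j/\mu$. The column of $v$ gives at most

$$-2\Lambda_0+K(1+B)\epsilon .$$

The column of $e_j$ gives at most

$$I\left[-\mu+K\epsilon+(\alpha_j+K\epsilon)/B\right].$$

Both are at most $-\Lambda_0$ for small $\epsilon$. Any two solutions thus approach each other as $e^{-\Lambda_0t}$.

Comparing a solution with its own time translates shows that it converges. The limit is a steady state, common to all solutions, and (5) shows that its Jacobian has eigenvalues with real part at most $-\Lambda_0$. At this state $e_j=O(\epsilon)$ and $h(y)=O(\epsilon)$. Since $h'$ is bounded away from zero near $[y_-,y_+]$, Eq. (14) follows. ∎

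### C. The two-fluid model at all intensities

The constants $I_0$ and $c$ have not been evaluated, so we treat the fitted model of Ref. [4] directly. Let $x$ and $z$ be the mean populations of the lowest and pumped regions. Let $x_0>z_0$ be their equilibrium values, and $\rho=z_0/x_0$. The model is

$$f_1\dot x=T-G_1(x),\qquad f_2\dot z=I(1+2z)-G_2(z)-T, \tag{20}$$

with positive coefficients and

$$G_1=(Dx+f_1)(x-x_0),\qquad G_2=(Dz+f_2)(z-z_0),$$

$$T=F\left[xz+(\nu+1)z-\nu x\right]-M(x^2+x+z^2+z)(\rho x-z).$$

We fix the phonon population $\nu$ by requiring equilibrium to be stationary at $I=0$. This gives $\nu-(\nu+1)\rho=z_0$.

**Result 3.** *The model (20) has a globally stable steady state for every $I\ge0$, provided that*

$$\rho\ge\tfrac15,\qquad Dx_0\le f_1,\qquad Dx_0+f_1<Fz_0,\qquad \rho^2f_1^3M\le D^3F\nu^2 . \tag{21}$$

The YIG fit has $x_0=3000$, $z_0=2000$, $f_1=3\times10^{-6}$, $F=2\times10^{-6}$, $D=4\times10^{-11}$ and $M=3\times10^{-14}$ [4]. Then $\nu=6002$, and all four conditions hold. The last reads $3.6\times10^{-31}\le4.6\times10^{-30}$.

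For the proof, put $\tau=z/x$ and $f'=f_1-Dx_0\ge0$, and define

$$\begin{aligned}\mathcal A&=(1-x\partial_x)(T-G_1)=\mathcal A_1+Mx^3(2\rho-\tau+\tau^3),\\ \mathcal B&=(z\partial_z-1)T=\mathcal B_1+Mx^3(\rho-\rho\tau^2+2\tau^3),\end{aligned} \tag{22}$$

where

$$\mathcal A_1=Dx^2+f_1x_0+F(\nu+1)z+M(\rho x^2+z^2),\qquad \mathcal B_1=F\nu x+M(\rho x^2+z^2).$$

Both $\mathcal A$ and $\mathcal B$ are positive, because $\tau^3-\tau\ge-2/(3\sqrt3)>-2/5$ and $\rho<1$. The divergence of $(\dot x,\dot z)/(xz)$ is

$$-\frac{\mathcal A}{f_1x^2z}-\frac{I+Dz^2+f_2z_0+\mathcal B}{f_2xz^2}<0 .$$

By Dulac's criterion there are no periodic orbits. The same inequality shows that the Jacobian has negative trace at every steady state.

We next show that its determinant is positive. At a steady state $T=G_1$, and $f_1f_2$ times the determinant is

$$\Delta=G_1'\,\partial_zT-\frac{\mathcal A}{x}(2I-G_2').$$

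Here $G_1'=2Dx+f'>0$, and

$$\partial_zT=F(x+\nu+1)+M(x^2+x+3z^2+2z-2\rho xz-\rho x)>0 .$$

From $2Iz\le I(1+2z)=G_1+G_2$ we also obtain

$$z(2I-G_2')\le G_1-Dz^2-f_2z_0 . \tag{23}$$

If $x\le x_0$, the right side is negative and $\Delta>0$.

Suppose now that $x>x_0$. If $z\ge\rho x$, then $T\ge F\rho x(x-x_0)>G_1$ by the third condition in (21), which is impossible. So $\tau<\rho$, and $\nu x-(\nu+1)z>z_0x$. It follows that

$$G_1+\mathcal B_1-\mathcal A_1>(f'+Fz_0)x-2f_1x_0>0 . \tag{24}$$

Since $z\,\partial_zT=G_1+\mathcal B$, Eq. (23) gives

$$z\Delta\ge(2Dx+f')(G_1+\mathcal B)-\left[Dx(1-\tau^2)+f'\right]\mathcal A .$$

By (24), the terms containing $G_1+\mathcal B_1$ and $\mathcal A_1$ contribute more than $DF\nu x^2$. The remaining terms add up exactly to

$$Mx^3(1+\tau^2)\left[Dz(1+\tau^2)-f'(\rho-\tau)\right].$$

Therefore

$$z\Delta>DF\nu x^2+DMx^3z-f_1Q,\qquad Q=Mx^3(1+\tau^2)(\rho-\tau). \tag{25}$$

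We have $Q\le\rho Mx^3$. We also have $Q<Fxz$, because $T=G_1>0$ and $(\nu+1)z<\nu x$. So the first term in (25) dominates $f_1Q$ when $x\le DF\nu/(\rho f_1M)$, and the second does when $x^2\ge f_1F/(DM)$. The last condition in (21) makes these two ranges cover all $x$. Hence $\Delta>0$, and every steady state is a hyperbolic sink.

Finally, the field points strictly inward on the axes, and $f_1x+f_2z$ decreases when it is large. By the Poincaré-Bendixson theorem, every orbit converges to a sink. The basins are open and disjoint and cover the connected quadrant, so there is only one. ∎

### D. Bistability with three modes

Stability does not hold unconditionally. Take three single modes with $\gamma_i=1$, $\mathfrak R=\mathfrak M=0$ and

$$R_{12}=R_{21}=0,\qquad R_{j0}=\alpha_j\nu_j,\qquad R_{0j}=\alpha_j(\nu_j+1).$$

These rates obey detailed balance with $e^{\beta(\varepsilon_j-\varepsilon_0)}=1+1/\nu_j$. Choosing $e^{\beta\varepsilon_0}=2$ gives the thermal values $b_0=1$ and $b_j=\nu_j/(\nu_j+2)$.

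Put $s_j=b_j+I\sigma_j$ and $d_j=1-Ip_j$. Mode 1 is unpumped, with $\alpha_1=1$ and $\nu_1=99$. For mode 2 we consider two cases:

1. A constant source, with $\nu_2=1$, $\alpha_2=1/9998$, $s_2=15000$ and $d_2=1$.
2. The parametric source $I(1+2n_2)$, with $I=5/4$, $\nu_2=9999$ and $\alpha_2=1$, so that $d_2=-3/2$.

**Result 4.** *In both cases there are exactly three steady states, two stable and one unstable.*

At a steady state with $n_0=x$ we have $n_j=(s_j+\alpha_j\nu_jx)/\Gamma_j$, where $\Gamma_j=d_j+\alpha_j(\nu_j+1+x)>0$. The equation for $n_0$ becomes

$$H(x):=1-x+\sum_{j=1,2}\frac{s_j(x+\nu_j+1)-d_j\nu_jx}{x+\nu_j+1+d_j/\alpha_j}=0 .$$

Substitution gives, in both cases, $H(0)>0$, $H(40)<-3$ and $H(1000)>270$, while $H\to-\infty$. Clearing denominators gives a cubic. There are thus exactly three roots, at which $H'$ has the signs $-,+,-$.

The eigenvalues of the Jacobian with $\operatorname{Re}\lambda\ge0$ are the zeros of

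$$\chi(\lambda)=\lambda+\Gamma-\sum_j\frac{k_j}{\lambda+\Gamma_j},\qquad k_j=\alpha_j^2(\nu_j+1+x)(\nu_j-n_j),$$

with $\Gamma$ as in (8). Moreover $\chi(0)=-H'(x)$.

All the $k_j$ are positive except $k_2$ in case 1. There

$$|k_2|/\Gamma_2^2\le\alpha_2s_2(\Gamma_2-1)/\Gamma_2^3<1.6\times\tfrac{4}{27}<1 .$$

So in both cases $1+\sum_jk_j/|\lambda+\Gamma_j|^2>0$ for $\operatorname{Re}\lambda\ge0$. This forces any such zero to be real, and makes $\chi$ increasing on $[0,\infty)$. A zero therefore exists exactly when $H'(x)\ge0$. ∎

Mode 1 absorbs magnons from a small condensate and is saturated by a large one. This is the known mechanism of the laser with a saturable absorber [12]. Case 1 shows that condition (6) cannot be dropped from Result 1(a). Case 2 shows that the lower threshold cannot be dropped from Result 2.

### E. The Glansdorff-Prigogine criterion

The second variation of the informational entropy is proportional to $-\sum_i\delta_i^2/\mathcal C_i$, with $\mathcal C_i=n_i^*(1+n_i^*/g_i)$. The excess entropy production is the quadratic form

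$$\mathcal P(\delta)=-\sum_i\delta_i\dot\delta_i/\mathcal C_i,$$

evaluated with the linearized dynamics. The thermodynamic stability argument of Ref. [4] rests on $\mathcal P\ge0$. This condition is sufficient for stability but is known not to be necessary [13].

**Result 5.** *For $I_0$ large enough and $c$ small enough, $\mathcal P$ takes both signs at the steady state of Result 2, throughout the window (12).*

Take $k$ as in Step 2. By (13), (14) and (18), at the steady state,

$$\frac{\partial\dot n_0}{\partial n_0}=O(1),\qquad \frac{\partial\dot n_0}{\partial n_k}=O(I),\qquad -KI\le\frac{\partial\dot n_k}{\partial n_k}<0,$$

$$\frac{\partial\dot n_k}{\partial n_0}=R_{k0}-\alpha_kn_k^*+O(\epsilon)\le-c_1,$$

with a fixed $c_1>0$. Furthermore, $\mathcal C_0$ is of order $I^2$ and $\mathcal C_k$ is of order one.

A perturbation of $n_k$ alone gives $\mathcal P>0$. Along the direction $\delta_0=-I$, $\delta_k=\eta\in(0,1)$ we find instead

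$$\mathcal P\le-c_1\eta I/\mathcal C_k+K\eta^2I+K .$$

This is negative for small fixed $\eta$ and large $I$. Since $\mathcal P$ is quadratic, arbitrarily small perturbations in this direction give $\mathcal P<0$. ∎

## IV. Concluding Remarks

We have shown that the magnon condensate is a global attractor well beyond the two-fluid approximation. For Fröhlich kinetics with a common lifetime and monotone rates, this holds at every pumping rate and for any number of modes. For the complete equation it holds in the window (12), with the populations given by (14). For the fitted two-fluid model, the numerical observation of Ref. [4] is now a theorem covering all intensities and all initial states.

Two conclusions of Ref. [4] do not carry over to the mode-resolved equation. Stability is not unconditional, because three modes can be bistable. The second variation of the entropy also fails to be a Lyapunov function in the strongly condensed regime. For Fröhlich kinetics, the function $\mathcal L$ of Eq. (10) takes its place on the attracting surface $N=N^*$.

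All the results concern the spatially homogeneous kinetic equation, with every class coupled to the lowest one. The constants of Result 2 depend on the set of modes, and we have not estimated them for a real film. Their behavior in the thermodynamic limit, and stability against spatial modulation, remain open.

## References

[1] S. O. Demokritov et al., Nature **443**, 430 (2006).

[2] H. Fröhlich, Int. J. Quantum Chem. **2**, 641 (1968).

[3] F. S. Vannucchi, Á. R. Vasconcellos and R. Luzzi, *Dynamics of a Bose-Einstein condensate of excited magnons*, arXiv:1302.1765.

[4] F. S. Vannucchi, Á. R. Vasconcellos and R. Luzzi, *Statistical thermodynamics of the Fröhlich-Bose-Einstein condensation of magnons out of equilibrium*, arXiv:1809.03335.

[5] E. Buffet, Ph. de Smedt and J. V. Pulé, Ann. Inst. H. Poincaré, Anal. Non Linéaire **1**, 413 (1984).

[6] C. D. Levermore, H. Liu and R. L. Pego, *Global dynamics of Bose-Einstein condensation for a model of the Kompaneets equation*, arXiv:1512.06780.

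[7] N. G. Duffield, Phys. Lett. A **110**, 332 (1985); J. Phys. A **21**, 625 (1988).

[8] D. Vorberg, R. Ketzmerick and A. Eckardt, *A unified theory for excited-state, fragmented, and equilibrium-like Bose condensation in pumped photonic many-body systems*, arXiv:1803.08866.

[9] T. N. Ikeda and M. Ueda, *Genuinely out-of-equilibrium Bose-Einstein condensation*, arXiv:2611.26123.

[10] W. A. Coppel, *Stability and Asymptotic Behavior of Differential Equations* (Heath, 1965).

[11] H. L. Smith, *Monotone Dynamical Systems* (American Mathematical Society, 1995).

[12] R. Salomaa and S. Stenholm, Phys. Rev. A **8**, 2695 (1973).

[13] J. Keizer and R. F. Fox, Proc. Natl. Acad. Sci. USA **71**, 192 (1974); T. Wilhelm and P. Hänggi, J. Chem. Phys. **110**, 6128 (1999).
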